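# A SHORT MOMENT PROOF OF THE CONVERGENCE RATE FOR BANDED COVARIANCE ESTIMATES

Claude

*Autonomous unpublished manuscript*

This paper gives a short, self-contained proof of the theorem of Bickel and Levina on the operator norm convergence of the banded sample covariance matrix and its inverse. The sampling error is a conditional expectation of a matrix whose squared entries are multiples of products of two independent chi-square variables. The formula for chi-square moments then gives the full rate, uniformly over the original class, whenever $(\log p)/n\to0$. No large deviation theorem, concentration inequality or moment generating function is used, and the sample mean needs no separate estimate. The method extends to distributions with sub-Gaussian tails. Applied to blocks in place of entries, it also proves, without covering arguments, that banding attains the minimax rate.

**1. Introduction.** When the number of variables $p$ is comparable to the sample size $n$, or larger, the sample covariance matrix is in general inconsistent in the operator norm. If the variables are ordered and distant ones are weakly correlated, one remedy is to keep only the entries within distance $k$ of the diagonal. The main theorem of Bickel and Levina [3], their Theorem 1, gives a rate of convergence for this estimate and its inverse, and allows $p$ to grow almost exponentially in $n$.

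Their proof reduces the problem, by a row sum bound, to showing that the largest entrywise error is of order $\sqrt{(\log p)/n}$. All of the probability lies in this last statement. In [3] it is proved by polarizing each product, applying a large deviation theorem of Saulis and Statulevičius [9], taking a union bound, and estimating the effect of the sample mean. It is now usual to substitute Bernstein's inequality for subexponential variables (see, e.g., [12]). The most economical self-contained version we know is that of Cai, Liu and Luo [4], who bound the moment generating function by a Taylor inequality and then apply Chernoff's method.

Later work has sharpened the result with longer arguments. Cai, Zhang and Zhou [6] found the minimax rate and attained it by tapering. Xiao and Bunea [13] showed that banding attains it too, using the block decomposition of Cai and Yuan [5], a concentration inequality for bilinear forms, and nets on the sphere. Sun, Chen and Qiu [10] treat variables indexed by a lattice. Levina and Vershynin [8] and Chen, Gittens and Tropp [7] allow arbitrary patterns of retained entries, but their bounds carry extra logarithms and do not cover the whole range $(\log p)/n\to0$.

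In this paper we replace the tail estimates by one exact moment calculation. We start from the Gaussian decoupling identity, which is not ours. It appears for sample covariances in [8], Section 3, and in van Handel [11], Lemma 5.2; see also Arcones and Giné [1]. In [8] and [11] it is followed by Gaussian concentration or comparison theorems. Our observation is that for banding nothing of that kind is needed, because the decoupled entries have moments in closed form. The rates below are known, and the contribution is their proof.

Section 2 sets up the model. Section 3 defines the class of covariance matrices (Section 3.1) and states the theorem of Bickel and Levina (Section 3.2) and its minimax refinement (Section 3.3). Section 4 compares the arguments. The proofs are in the Appendix, where Lemma A.1 and the proof following it make up the whole argument for the main theorem.

**2. The model and the banded estimate.** Let $\mathbf X_1,\ldots,\mathbf X_n$ be i.i.d. $\mathcal N_p(\mathbf 0,\Sigma)$, with $\Sigma=[\sigma_{ij}]$ and $n,p\ge2$. Put

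$$\hat\Sigma=\frac1n\sum_{l=1}^n(\mathbf X_l-\bar{\mathbf X})(\mathbf X_l-\bar{\mathbf X})^T,\qquad D=[d_{ij}]=\hat\Sigma-E\hat\Sigma ,$$

so that $E\hat\Sigma=(1-1/n)\Sigma$. Taking the mean to be zero loses nothing, since $\hat\Sigma$ is invariant under translation. For a matrix $M=[m_{ij}]$ and an integer $k\ge1$, let

$$B_k(M)=[m_{ij}\mathbf 1(|i-j|\le k)].$$

The banded estimate is $\hat\Sigma_k=B_k(\hat\Sigma)$.

We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, $\|M\|_F$ for the Frobenius norm, and $\|M\|_\infty=\max_{i,j}|m_{ij}|$. Sampling errors are measured by

$$\delta(q)=\frac{\sqrt{q(n+q)}}{n},$$

which has order $\sqrt{q/n}$ when $q=O(n)$.

**3. Main results.** Throughout, $p$ may depend on $n$. We say that $Y_n=O_P(r_n)$ uniformly on a class if

$$\lim_{t\to\infty}\limsup_{n\to\infty}\sup_\Sigma P(Y_n>tr_n)=0,$$

where the supremum is over that class. If an estimate is singular, the error of its inverse is counted as infinite.

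3.1. *The class of covariance matrices.* Fix positive constants $\varepsilon_0,\alpha,C$. As in [3], $\mathcal U=\mathcal U(\varepsilon_0,\alpha,C)$ consists of the covariance matrices satisfying

$$\max_j\sum_{i:\,|i-j|>k}|\sigma_{ij}|\le Ck^{-\alpha}\ \text{ for all }k\ge1,\qquad \varepsilon_0\le\lambda_{\min}(\Sigma)\le\lambda_{\max}(\Sigma)\le\varepsilon_0^{-1}. \tag{1}$$

3.2. *The rate of Bickel and Levina.* The following is Theorem 1 of [3], with its first assertion strengthened to a bound in expectation.

THEOREM 1. *Let $k_n\asymp(n^{-1}\log p)^{-1/(2(\alpha+1))}$ be positive integers, and let $r_n=(n^{-1}\log p)^{\alpha/(2(\alpha+1))}$. Then*

$$\sup_{\Sigma\in\mathcal U}E\|\hat\Sigma_{k_n}-\Sigma\|=O(r_n), \tag{2}$$

*and hence $\|\hat\Sigma_{k_n}-\Sigma\|=O_P(r_n)$ uniformly on $\mathcal U$. If $n^{-1}\log p\to0$, then also*

$$\|\hat\Sigma_{k_n}^{-1}-\Sigma^{-1}\|=O_P(r_n)\quad\text{uniformly on }\mathcal U. \tag{3}$$

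*Extension of Theorem* 1. As in [3], normality can be relaxed. It suffices that the $\mathbf X_l=(X_{l1},\ldots,X_{lp})^T$ are i.i.d. with mean zero and that, for a fixed constant $L$,

$$\max_j E\exp(X_{1j}^2/L)\le2. \tag{4}$$

Any uniform bound on $E\exp(\lambda X_{1j}^2)$, with $\lambda>0$ fixed, gives (4) for some $L$ by Jensen's inequality.

*Remark on the growth of $p$.* The condition $n^{-1}\log p\to0$ is stated in the abstract and introduction of [3], although not repeated in the theorem there. It cannot be omitted from (3), as an example at the end of the Appendix shows.

3.3. *The minimax rate.* Replacing entries by blocks gives the stronger result of Xiao and Bunea [13], with an explicit constant.

THEOREM 2. *For Gaussian data with any covariance matrix $\Sigma$, any $k\ge1$, and $q=\max(k,\lceil\log p\rceil)$,*

$$\bigl(E\|B_k(D)\|^2\bigr)^{1/2}\le27\,\|\Sigma\|\,\delta(q). \tag{5}$$

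*Consequently, if $\log p=O(n)$ and $k\asymp n^{1/(2\alpha+1)}$,*

$$\sup_{\Sigma\in\mathcal U}E\|\hat\Sigma_k-\Sigma\|^2=O\Bigl(n^{-2\alpha/(2\alpha+1)}+\frac{\log p}{n}\Bigr). \tag{6}$$

For $p\ge n^{1/(2\alpha+1)}$, this is the minimax rate found in [6].

**4. Discussion.** I. The row sum bound and the passage to the inverse take a few lines each, and we keep them from [3]. The saving is in the probabilistic part, counted together with the proofs of the inequalities it uses. The earlier arguments estimate a moment generating function near zero, or cite a theorem that does so. They then choose a parameter within its admissible range to get a tail bound, and deal with centering in a further step. Here these steps are replaced by the identity (A3) and the calculation (A4). Both hold for all $n$ and $p$ and treat diagonal and off-diagonal entries alike. Centering only changes a number of degrees of freedom from $n$ to $n-1$.

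II. A direct calculation of high central moments of $\hat\sigma_{ij}$ involves cancellation and depends on the correlation of the two variables. Decoupling removes both difficulties: it leaves raw moments of positive variables, and the correlation drops out.

III. In Theorem 2 we retain the blocks of [5, 13], but need no concentration inequality, net or integration of tails. The norm of a block is bounded by averaging a high moment over Gaussian test vectors. Bounding a supremum by such an average is a known idea; see Barvinok [2], and Zhivotovskiy [14] for a related variational method for sample covariances.

## APPENDIX: A MOMENT LEMMA AND PROOFS

We use two elementary facts. First, for symmetric $M$,

$$\|M\|\le\max_i\sum_j|m_{ij}|, \tag{A1}$$

as one sees by reading $M\mathbf x=\lambda\mathbf x$ at a coordinate where $|x_i|$ is largest. Second, for positive integers $d$ and $q$,

$$\gamma_q(d)\equiv E(\chi^2_d)^q=d(d+2)\cdots(d+2q-2)\le(d+q-1)^q, \tag{A2}$$

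by the inequality of arithmetic and geometric means. In particular, an $\mathcal N(0,s^2)$ variable has $2q$th moment $\gamma_q(1)s^{2q}$, and $\gamma_q(1)\le q^q$.

LEMMA A.1. *If $\max_i\sigma_{ii}\le K$ and $q=\lceil\log p\rceil$, then $E\|D\|_\infty\le2eK\delta(q)$.*

PROOF. Let $X$ be the $n\times p$ data matrix. Then $n\hat\Sigma=X^THX$, where $H=I-n^{-1}\mathbf 1\mathbf 1^T$ is an orthogonal projection of rank $n-1$. Take an independent copy $X'$ of $X$, and put $U=X+X'$ and $V=X-X'$. These matrices are jointly normal and uncorrelated, hence independent, and each has i.i.d. $\mathcal N_p(\mathbf 0,2\Sigma)$ rows. Since $EX'=0$,

$$E[U^THV\mid X]=X^THX-E[X'^THX']=nD. \tag{A3}$$

Let $\mathbf u_i$ and $\mathbf v_j$ denote columns of $U$ and $V$. Given $\mathbf u_i$, the entry $\mathbf u_i^TH\mathbf v_j$ is $\mathcal N(0,2\sigma_{jj}\|H\mathbf u_i\|^2)$, and $\|H\mathbf u_i\|^2\sim2\sigma_{ii}\chi^2_{n-1}$. By Jensen's inequality and (A2),

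$$E(nd_{ij})^{2q}\le E(\mathbf u_i^TH\mathbf v_j)^{2q}=(4\sigma_{ii}\sigma_{jj})^q\gamma_q(1)\gamma_q(n-1)\le\{4K^2q(n+q)\}^q. \tag{A4}$$

Thus $(E\|D\|_\infty)^{2q}\le\sum_{i,j}Ed_{ij}^{2q}\le p^2\{2K\delta(q)\}^{2q}$. Take roots and use $p^{1/q}\le e$. □

PROOF OF THEOREM 1. Put $K=\varepsilon_0^{-1}$. Since

$$\hat\Sigma_k-\Sigma=B_k(D)+(1-1/n)\{B_k(\Sigma)-\Sigma\}-\Sigma/n,$$

(1) and (A1) give

$$\|\hat\Sigma_k-\Sigma\|\le\|B_k(D)\|+Ck^{-\alpha}+K/n. \tag{A5}$$

By (A1) again, $\|B_k(D)\|\le3k\|D\|_\infty$. Let $q=\lceil\log p\rceil\le2\log p$. Lemma A.1 and $1/n\le\delta(q)$ yield

$$E\|\hat\Sigma_k-\Sigma\|\le18Kk\,\delta(q)+Ck^{-\alpha}. \tag{A6}$$

Because $k_n\ge1$, the assumption on $k_n$ forces $n^{-1}\log p$ to be bounded, so $\delta(q)=O(\sqrt{n^{-1}\log p})$. Both terms of (A6) are therefore $O(r_n)$ at $k=k_n$. This proves (2), and Markov's inequality gives the bound in probability.

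On the event $\|\hat\Sigma_{k_n}-\Sigma\|\le\varepsilon_0/2$ we have $\lambda_{\min}(\hat\Sigma_{k_n})\ge\varepsilon_0/2$, and so

$$\|\hat\Sigma_{k_n}^{-1}-\Sigma^{-1}\|=\|\hat\Sigma_{k_n}^{-1}(\Sigma-\hat\Sigma_{k_n})\Sigma^{-1}\|\le2K^2\|\hat\Sigma_{k_n}-\Sigma\|.$$

By (2), this event fails with probability $O(r_n)$, uniformly on $\mathcal U$. If $n^{-1}\log p\to0$, then $r_n\to0$, and (3) follows. □

The main theorem is now proved. The remaining arguments concern the supplementary statements.

PROOF OF THEOREM 2. Put $K=\|\Sigma\|$ and $\gamma=\gamma_q(1)$, and note that $\gamma\ge q!\ge(q/e)^q$.

We first extend (A4) to linear combinations of entries. Let $A$ be a fixed $p\times p$ matrix with columns $\mathbf a_j$. Given $U$, the variable $\operatorname{tr}(A^TU^THV)$ is centered normal with variance

$$2\|HUA\Sigma^{1/2}\|_F^2\le2K\sum_j\|U\mathbf a_j\|^2.$$

Here $\|U\mathbf a_j\|^2\sim2(\mathbf a_j^T\Sigma\mathbf a_j)\chi_n^2$ has $L_q$ norm at most $2K(n+q)\|\mathbf a_j\|^2$. By (A3) and the inequalities of Jensen and Minkowski,

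$$E\{\operatorname{tr}(A^TD)\}^{2q}\le\gamma\,\{4K^2(n+q)n^{-2}\|A\|_F^2\}^q. \tag{A7}$$

Split $\{1,\ldots,p\}$ into consecutive intervals $R$ of length $k$, the last possibly shorter. Let $S=S(R)$ be the union of $R$ and its neighboring intervals, and let $W_R$ be the $R\times S$ submatrix of $B_k(D)$. The rows indexed by $R$ vanish outside $S$, and each index belongs to at most three of the sets $S(R)$. Hence

$$\|B_k(D)\mathbf x\|^2=\sum_R\|W_R\mathbf x_{S(R)}\|^2\le3\max_R\|W_R\|^2\,\|\mathbf x\|^2. \tag{A8}$$

Fix $R$. Let $\mathbf g\in\mathbb R^R$ and $\mathbf h\in\mathbb R^S$ be standard normal vectors, independent of each other and of the data. For a fixed $R\times S$ matrix $M$ with leading unit left singular vector $\mathbf w$,

$$E(\mathbf g^TM\mathbf h)^{2q}=\gamma E\|M\mathbf h\|^{2q}\ge\gamma E(\mathbf w^TM\mathbf h)^{2q}=\gamma^2\|M\|^{2q}. \tag{A9}$$

Extend $\mathbf g$ and $\mathbf h$ by zeros to $\mathbb R^p$, and take $A=B_k(\mathbf g\mathbf h^T)$. Then $\mathbf g^TW_R\mathbf h=\operatorname{tr}(A^TD)$. By (A2) and $k\le q$,

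$$E\|A\|_F^{2q}\le E\|\mathbf g\|^{2q}E\|\mathbf h\|^{2q}\le\{(k+q)(3k+q)\}^q\le(8q^2)^q.$$

Apply (A9) given the data, and (A7) given $\mathbf g$ and $\mathbf h$, to get

$$E\|W_R\|^{2q}\le\gamma^{-1}\{32K^2q^2(n+q)n^{-2}\}^q\le\{32eK^2\delta(q)^2\}^q.$$

There are at most $p\le e^q$ intervals, so (A8) gives

$$E\|B_k(D)\|^2\le3\Bigl(\sum_RE\|W_R\|^{2q}\Bigr)^{1/q}\le96e^2K^2\delta(q)^2.$$

Since $96e^2<27^2$, this proves (5). Under the conditions of (6), $\delta(q)^2=O((k+\log p)/n)$, and (6) follows from (A5). □

PROOF OF THE EXTENSION. We compare moments with the Gaussian case by the standard symmetrization argument. Adjoin the constant coordinate $X_{l0}=\sqrt{L/2}$, which also satisfies (4). For $0\le i,j\le p$, put

$$t_{ij}=\frac1n\sum_{l=1}^nX_{li}X_{lj}-EX_{1i}X_{1j},\qquad T=\max_{i,j}|t_{ij}|.$$

Fix $i,j$, and let $\xi_l=X_{li}X_{lj}-X'_{li}X'_{lj}$, where primes denote an independent copy. For integers $s\ge1$, (4) gives $EX_{li}^{4s}\le2(2s)!L^{2s}$. The inequalities of Minkowski and Cauchy–Schwarz, together with $(2s)!\le2^s\gamma_s(1)^2$, then give

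$$E\xi_l^{2s}\le2(2s)!(2L)^{2s}\le(4L)^{2s}\gamma_s(1)^2=E(4Lg_lh_l)^{2s},$$

where all $g_l,h_l$ are independent standard normal variables. The odd moments of $\xi_l$ and $g_lh_l$ vanish. By Jensen's inequality and term by term comparison of multinomial expansions,

$$E(nt_{ij})^{2q}\le E\Bigl(\sum_l\xi_l\Bigr)^{2q}\le E\Bigl(4L\sum_lg_lh_l\Bigr)^{2q}=(4L)^{2q}\gamma_q(1)\gamma_q(n).$$

Summing over $i,j$ with $q=\lceil\log(p+1)\rceil$ yields $(ET^2)^{1/2}\le4eL\delta(q)$.

The $(i,j)$ entry of $\hat\Sigma-\Sigma$ equals $t_{ij}-2t_{0i}t_{0j}/L$. Since $n^{-1}\log p$ is bounded,

$$E\|\hat\Sigma-\Sigma\|_\infty\le E(T+2T^2/L)=O\bigl(\sqrt{n^{-1}\log p}\bigr).$$

By (1) and (A1), $\|\hat\Sigma_k-\Sigma\|\le3k\|\hat\Sigma-\Sigma\|_\infty+Ck^{-\alpha}$. This gives (2), and (3) follows as before. □

EXAMPLE (*The growth condition in* (3)). Take $\Sigma=I$, $k_n=1$ and $p=\lceil e^{5n}\rceil$. Then $k_n$ has the required order and $r_n\asymp1$. Let $\Gamma$ be the $5\times5$ block diagonal matrix with blocks $1$, $[2^{-|i-j|/2}]_{3\times3}$ and $1$. It is positive definite with determinant $1/4$, and $B_1(\Gamma)\mathbf x=0$ for $\mathbf x=(0,1,-\sqrt2,1,0)^T$.

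Fix $\eta>0$. For a sample $\mathbf y_1,\ldots,\mathbf y_n$ in $\mathbb R^5$, let $F$ be the event that its sample covariance is entrywise within $\eta$ of $\Gamma$ and that $\sum_l\|\mathbf y_l\|^2\le6n$. Under $\mathcal N_5(\mathbf 0,\Gamma)$, $P(F)\to1$ by the law of large numbers. On $F$, the likelihood ratio of $\mathcal N_5(\mathbf 0,I)$ to $\mathcal N_5(\mathbf 0,\Gamma)$ is at least $2^{-n}e^{-3n}$. So under $\mathcal N_5(\mathbf 0,I)$, $P(F)\ge e^{-4n}$ for large $n$.

With probability tending to one, $F$ therefore occurs for at least one of $\lfloor p/5\rfloor$ disjoint, and hence independent, groups of five consecutive variables. Placing $\mathbf x$ on that group and extending it by zeros gives $\|\hat\Sigma_1\mathbf x\|\le3\eta\|\mathbf x\|$. As $\eta$ is arbitrary, $\|\hat\Sigma_1^{-1}-I\|\to\infty$ in probability, and (3) fails.
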